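\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\fp}{\mathrm{FP}}
\newcommand{\secp}{\mathrm{SP}}
\newcommand{\C}{\mathcal C}
\newcommand{\y}{\mathbf y}
\newcommand{\rr}{\mathbf r}
\newcommand{\rl}{\underline r}
\newcommand{\step}[1]{\medskip\noindent\textit{\textbf{#1}}}

\begin{document}
\title{Which Auctions Survive Competition Between Exchanges?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Paes Leme, Sivan and Teng introduced a game in which ad exchanges choose auctions and each bidder submits one bid against the average auction. Their main theorem says that exchanges choosing between first-price and second-price auctions with reserves all choose first price in equilibrium. We allow each exchange any reserve and any continuous monotone price between the second price and the first price. For any number of exchanges and any market shares, every pure equilibrium has the outcome of first-price auctions with pairwise distinct reserves. Such equilibria exist for a family of markets with any number of exchanges. Allowing more formats is essential: we show that the two-format statement, which holds for two exchanges, is false for three.
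\end{abstract}

\section{Introduction}

Display ad exchanges moved from second-price to first-price auctions in the years up to 2019. Paes Leme, Sivan and Teng~\cite{PST} proposed an explanation. If bidders use one bidding strategy everywhere, an exchange that raises its prices collects all of the increase, while the resulting bid shading is shared with its competitors.

They give two versions of this conclusion. Their Theorem~3.1 allows general payment rules but no reserves. Their main result, Theorem~4.1, allows reserves but only two payment rules, first price and second price. Exchanges have used reserves together with other rules, such as soft floors. Does first price prevail when both the reserve and the payment rule are free?

\paragraph{General payment rules with reserves:} We show that it does. Call an auction \emph{clearing} if its price is continuous and monotone in the bids and lies between the second price and the first price. In every pure equilibrium over clearing auctions, the winner pays his bid whenever it meets two or more reserves, and the outcome is that of first-price auctions (Theorem~\ref{thm:main}). No two exchanges use the same reserve. This also extends Theorems~4.2 and~4.3 of~\cite{PST}, which exclude only a reserve common to all exchanges. The value distribution need not be regular.

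\paragraph{Why a discount can be useful:} Bids jump when it becomes worthwhile to meet another reserve, and a jump can pass several reserves at once. An exchange that charges less than the bid makes the jump cheaper, so that more types take it. With only two formats available, this can make second price strictly better than first price. We construct such an equilibrium with three exchanges (Theorem~\ref{thm:counter}), so Theorem~4.1 of~\cite{PST} is false as stated. Its proof assumes that bids land on every reserve, and that the lowest type served by an exchange does not depend on that exchange's format. Both assumptions fail in our example.

\paragraph{Why discounts do not survive in general:} Our proof works downward from the highest types. Suppose all types above some point pay their bids. No two exchanges can start selling at the same type there, because one of them would gain by moving its reserve up or down. A small change in prices just below this point then leaves the allocation fixed. So a suitably chosen exchange can withdraw its discount quickly, at the expense of its competitors.

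\paragraph{Scope:} The main theorem concerns pure equilibria and i.i.d.\ values, as in~\cite{PST}. It does not cover prices below the second bid. We prove that the exchanges have an equilibrium for a family of markets (Theorem~\ref{thm:exist}), and make no existence claim for other markets. If a deviation leads to several bidding equilibria, we count it as profitable when one of them is. This convention plays no role for a large subclass that contains the usual formats, where we prove that the bidding equilibrium is unique.

\paragraph{Related Work.} The model is from~\cite{PST}, as is the observation that an exchange charging the bid receives at least the average payment. Our warm-up is their argument, in the cases where it applies. We use the envelope formula of Myerson~\cite{M} and Riley and Samuelson~\cite{RS}. Our treatment of multiple bidding equilibria follows Han's strongly robust equilibrium~\cite{H}. Constructing bidding equilibria as limits of monotone step functions is a standard device; see Athey~\cite{A}. Zeithammer~\cite{Z} studies soft floors for a single seller.

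Other models of competing formats make different assumptions about bidders. In the literature following McAfee~\cite{Mc}, buyers choose one seller. Despotakis, Ravi and Sayedi~\cite{DRS} attribute the move to first price to header bidding. Aggarwal, Perlroth, Schvartzman and Zhao~\cite{APSZ} compare first and second price for value-maximizing advertisers. Mazorra, Pan and Schlegel~\cite{MPS} show that a second-price intermediary unravels when it competes with a first-price channel for a single good. We know of no earlier result for the model of~\cite{PST} that combines reserves with general payment rules.

\paragraph{Organization.} Section~\ref{sec:model} sets up the model and describes bidding equilibria. Section~\ref{sec:warm} treats two exchanges with two formats. Section~\ref{sec:results} states the main results, Section~\ref{sec:example} gives the three-exchange example, and Section~\ref{sec:proofs} has the remaining proofs. The appendix proves Lemma~\ref{lem:bid}.

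\section{Notations and Models}\label{sec:model}

\subsection{Clearing auctions}
There are $n\ge2$ risk-neutral bidders with values drawn i.i.d.\ from $F$. We assume that $F$ has finite mean and a density $f$ that is continuous on $[0,\infty)$ and positive on $(0,\infty)$. Write $S=1-F$, $G=F^{n-1}$ and $g=G'$.

A \emph{clearing auction} has a reserve $r\ge0$. The highest bidder wins if his bid $b$ is at least $r$, ties are broken uniformly, and losers pay nothing. The winner pays $p(b,\y)$, where $\y\in[r,b]^{n-1}$ lists the other bids, with those below $r$ rounded up to $r$. The function $p$ is symmetric in $\y$, continuous, nondecreasing in every argument, and satisfies
\[
\max\y\le p(b,\y)\le b .
\]
For other vectors $\y$, we define $p$ by rounding each entry into $[r,b]$. Examples are the first-price auction $\fp_r$, the second-price auction $\secp_r$, the soft floor $p=\max\{\max\y,\min(b,s)\}$, and convex combinations of these.

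The auction is \emph{submodular} if, for $\y\le\y'$, the difference $p(b,\y')-p(b,\y)$ is nonincreasing in $b\ge\max\y'$. All the examples above are submodular.

For $K\ge1$ and $b_0\ge0$, the \emph{ramp} of an auction keeps its reserve and charges
\[
\min\{b,\;p(b,\y)+K(b-b_0)^+\}.
\]
This is again a clearing auction. A class of clearing auctions is \emph{rich} if it contains every $\fp_r$ and is closed under ramps. The class of all clearing auctions is rich.

\subsection{The game between exchanges}
There are $m\ge2$ exchanges with shares $\lambda_j>0$ summing to one. Each exchange $j$ announces an auction $(r_j,p_j)$ from a class $\C$. Each bidder then submits one bid, and auction $j$ is run with probability $\lambda_j$. A \emph{bidding equilibrium} is a symmetric pure Bayes-Nash equilibrium $\beta$ of this second stage. An exchange's payoff is its expected revenue.

A profile together with a bidding equilibrium is a \emph{market equilibrium} if no exchange can earn more by choosing another auction in $\C$, under any bidding equilibrium of the new profile. When bidding equilibria are unique, this is just a pure Nash equilibrium between the exchanges.

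\subsection{Bidding equilibria}
Fix a profile. Let $\rl=\min_jr_j$ and $\Lambda(b)=\sum_{j:r_j\le b}\lambda_j$. For a nondecreasing $\beta$, let $p_j(b\mid t)$ be the expected price of bid $b$ at exchange $j$, given that the rivals follow $\beta$ and their highest value is $t$. Define
\[
L(v)=\Lambda(\beta(v)),\qquad U(v)=\int_0^vL(t)G(t)\,dt,
\]
\[
E(v,b)=\sum_{j:r_j\le b}\lambda_j\int_0^v\bigl(v-p_j(b\mid t)\bigr)g(t)\,dt-U(v).
\]
Thus $E(v,b)$ is what type $v$ gains over $U(v)$ by bidding $b$, counting only wins against lower types. It depends only on the bids of types below $v$. Call $b$ \emph{full} if $p_j(b,\cdot)\equiv b$ for every $j$ with $r_j\le b$. Three facts follow from the definitions.
\begin{itemize}
\item[(A)] $E(\cdot,b)$ is locally Lipschitz, uniformly over profiles, functions $\beta$ and bounded $b$, with
\[
\partial_vE(v,b)=\bigl(\Lambda(b)-L(v)\bigr)G(v)+g(v)\sum_{j:r_j\le b}\lambda_j\bigl(v-p_j(b\mid v)\bigr).
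\]
Both terms are nonnegative when $\beta(v)\le b\le v$.
\item[(B)] $E(v,\cdot)$ is right-continuous. It is continuous and nonincreasing between reserves, and exchange $j$ contributes a jump of $\lambda_jG(v)(v-r_j)$ at $r_j$. In particular, it is nonincreasing on $[v,\infty)$.
\item[(C)] $E(v,b)\ge\Lambda(b)G(v)(v-b)-U(v)$, with equality if $b$ is full.
\end{itemize}
A \emph{solution} on $[0,v_0)$ is a nondecreasing right-continuous $\beta$ such that, for every $v<v_0$, we have $\min(v,\rl)\le\beta(v)\le v$ and
\begin{equation}\label{eq:sol}
E(v,\beta(v))=0\ge E(v,b)\qquad\text{for all }b\ge\beta(v).
\end{equation}

\begin{lemma}\label{lem:bid}
For every profile of clearing auctions:
\begin{enumerate}
\item Up to null sets and bids below $\rl$, the bidding equilibria are exactly the solutions on $[0,\infty)$. They are strictly increasing.
\item Every solution on $[0,v_0)$ extends to $[0,\infty)$. In particular, a bidding equilibrium exists.
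\item If all the auctions are submodular, the solution on $[0,\infty)$ is unique.
\end{enumerate}
Moreover, the class of submodular clearing auctions is rich.
\end{lemma}

From now on, bidding equilibria are solutions. The \emph{threshold} of exchange $j$ is $a_j=\min\{v:\beta(v)\ge r_j\}$, and $j$ is \emph{active} at $v$ if $v\ge a_j$. A threshold is \emph{simple} if it belongs to only one exchange.

\begin{lemma}\label{lem:thr}
Thresholds are finite, and $E(v,r_j)<0$ for $0<v<a_j$. If $r$ is the largest reserve with threshold $a$, then $E(a,r)=0$.
\end{lemma}
\begin{proof}
On $[r_j,a_j)$ the function $E(\cdot,r_j)$ is nonpositive by \eqref{eq:sol}, and has slope at least $\lambda_jG$ by (A). So $a_j$ is finite and the function is negative there. For $0<v<r_j$, (B) gives $E(v,r_j)<E(v,v)\le0$. Finally, $E(a,r)\ge E(a,\beta(a))=0$ by (B). The reverse inequality follows by continuity from the left, and is trivial if $a=0$.
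\end{proof}

So the next threshold is the first positive type at which $E(\cdot,r_j)$ vanishes for an inactive $j$, and all exchanges up to the largest such reserve enter there. With (C) this gives the following rule.
\begin{itemize}
\item[(D)] If the reserves of all exchanges inactive at $w$ are full, then the later thresholds are determined by the reserves, the active set at $w$, and $U(w)$.
\end{itemize}

Type $v\ge a_j$ makes the expected payment $P_j(v)=\int_0^vp_j(\beta(v)\mid t)g(t)\,dt$ at exchange $j$. The revenue of $j$ per query is $nR_j$, where $R_j=\int_{a_j}^\infty fP_j$. By \eqref{eq:sol}, the share-weighted average payment over active exchanges is
\begin{equation}\label{eq:avg}
A(v)=vG(v)-U(v)/L(v).
\end{equation}
Between thresholds, $A'(v)=vg(v)$. Also $0\le A\le G\beta$. For $v>0$, equality $A=G\beta$ holds exactly when $\beta(v)$ is full, because prices are continuous and monotone and rivals bid near zero with positive probability. An active exchange that charges the bid receives at least $A(v)$. One whose competitors all charge the bid receives at most $A(v)$.

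\section{Warm Up: Two exchanges and two formats}\label{sec:warm}

The argument of~\cite{PST} is valid when a change of format leaves the exchange's threshold in place.

\begin{proposition}\label{prop:warm}
Suppose every exchange other than $k$ runs a first-price or second-price auction, and $r$ is at most all their reserves or at least all their reserves. Then $k$ earns strictly more from $\fp_r$ than from $\secp_r$.
\end{proposition}
\begin{proof}
If $r$ is lowest, the threshold of $k$ is $a=r$ in both formats. Suppose $r$ is highest. By (B), condition \eqref{eq:sol} below $a_k$ involves $p_k$ only through the price of the bid $r$, which is $r$ in both formats. By Lemma~\ref{lem:bid}, the threshold $a$ is again the same.

Put $Z(v)=G(a)r+\int_a^vtg(t)\,dt$. Under $\secp_r$ we have $P_k(v)=G(a)r+\int_a^v\beta g\le Z(v)$.

In either profile, consider an interval between thresholds on which the active first-price exchanges have total share $\alpha>0$. Differentiating \eqref{eq:avg} gives
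\begin{equation}\label{eq:ode}
\bigl(G^\theta\cdot(v-\beta)\bigr)'=G^\theta,\qquad\theta=L/\alpha\ge1 .
\end{equation}
Hence $\beta<v$ in the interior of the interval, and $(G\beta)'=vg+(\theta-1)(v-\beta)g$. Bids only jump upward, so under $\fp_r$ we have $P_k=G\beta\ge Z$.

For large $v$, the first comparison is strict if another exchange runs first price, and the second is strict otherwise.
\end{proof}

\begin{corollary}
With two exchanges and two formats, $\fp_r$ strictly dominates $\secp_r$. Hence no pure, mixed or correlated equilibrium uses second price with positive probability, where bidders observe the realized auctions.
\end{corollary}

\section{General auctions with reserve prices}

\subsection{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
For any $m\ge2$, any shares and any rich class $\C$, every market equilibrium has the following properties.
\begin{enumerate}
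\item The reserves are pairwise distinct, and so are the thresholds.
\item Whenever the winning bid meets at least two reserves, every exchange whose reserve it meets charges exactly that bid.
\item The allocation, and each type's expected payment at each exchange, are the same as when every exchange $j$ runs $\fp_{r_j}$.
\end{enumerate}
In particular, these hold in every pure Nash equilibrium of the game over submodular clearing auctions.
\end{theorem}

Part~2 leaves out the types served only by the exchange with the lowest reserve. Their expected payments are fixed by revenue equivalence, whatever format that exchange uses.

Richness cannot be dropped, even for the class studied in~\cite{PST}.

\begin{theorem}\label{thm:counter}
For every $n\ge2$ there is a market with three exchanges, each restricted to first-price and second-price auctions with reserves, that has a pure Nash equilibrium in which one exchange runs a second-price auction and makes sales.
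\end{theorem}

Finally, Theorem~\ref{thm:main} is not vacuous for any $m$. The next result covers exponential values, for example.

\begin{theorem}\label{thm:exist}
Suppose $f$ is continuously differentiable, and for some $r^*>0$ the function $q(v)=vS(v)$ satisfies $q'(r^*)=0$, $q''<0$ on $(0,r^*]$, and $q'<0$ on $(r^*,\infty)$. Fix $m,n\ge2$, and let $\lambda_j$ be proportional to $t^{m-j}$. For all small $t>0$, some profile of first-price auctions is a market equilibrium in the class of all clearing auctions.
\end{theorem}

\subsection{An example with three exchanges, in which second price survives}\label{sec:example}

We prove Theorem~\ref{thm:counter}. The shares are $(3,7,3)/13$, and the equilibrium will be close to
\[
(\fp_{10},\ \secp_{120},\ \fp_{140}).
\]
We first solve a game with a lone bidder, for whom $\secp_r$ is a posted price. We then add rivals whose values are rarely significant.

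Let $\sigma=10^{-3}$. Choose a smooth $h\ge0$ supported within distance $\sigma$ of $\{10,165\}$ such that, with $H(v)=\int_v^\infty h$,
\[
H(10)=6,\qquad 10\,h(10)=5+\tfrac{39}{84},\qquad H(165)=1,\qquad h(165)=\tfrac1{84}.
\]
We also require that $h$ be nondecreasing on $[0,10+\sigma/2]$ and on $[11,165+\sigma/2]$, that $h'(10),h'(165)>0$, and that $H(10+\sigma/2)\le2$ and $H(165+\sigma/2)\le\frac12$. A tall narrow peak just after each of the two points achieves this. Note that $H(0)\le6+\sigma$ and $H(11)\le1+\sigma$.

The lone bidder's values are weighted by $h$, and we multiply his utilities by $13$.

\paragraph{Small deviations:} Keep the three formats, with reserves within $1$ of $(10,120,140)$. The bids $r_1,r_2,r_3$ give utilities
\[
3(v-r_1),\qquad10(v-r_2),\qquad6(v-r_3)+7(v-r_2).
\]
The second beats the first only if $v>165$, and beats the third only if $v\le163$. So the bid jumps from $r_1$ directly to $r_3$, at the type $z=(7r_2+6r_3-3r_1)/10$. The revenues are
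\[
\pi_1=r_1H(r_1)+(r_3-r_1)H(z),\qquad\pi_2=r_2H(z),\qquad\pi_3=r_3H(z).
\]
At $(10,120,140)$ we have $z=165$ and $\pi=(190,120,140)$. The three own-reserve derivatives,
\begin{equation}\label{eq:foc}
\begin{gathered}
H(r_1)-r_1h(r_1)-H(z)+0.3(r_3-r_1)h(z),\\
H(z)-0.7r_2h(z),\qquad H(z)-0.6r_3h(z),
\end{gathered}
\end{equation}
all vanish there.

Each $\pi_j$ is concave in $r_j$ on the interval where $r_1\le10+\sigma/2$ and $z\le165+\sigma/2$, and its second derivative at the base point is negative. Outside that interval, a deviating exchange 2 or 3 earns at most $141/2$. Exchange 1 earns at most $22+130(1+\sigma)$ on one side and at most $10(6+\sigma)+131/2$ on the other. So all these deviations lose strictly.

The Jacobian of \eqref{eq:foc} at the base point is nonsingular. To see this, let $x$ be in its kernel, and put $\zeta=0.7x_2+0.6x_3-0.3x_1$ and $c=1+84h'(165)/h(165)$. The last two rows give $0.7x_2=0.6x_3=-c\zeta$, hence $0.3x_1=-(2c+1)\zeta$. The first row reads
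\[
-\bigl(2h(10)+10h'(10)\bigr)x_1+\bigl(h(165)+39h'(165)\bigr)\zeta+0.3h(165)(x_3-x_1)=0 .
\]
If $\zeta\neq0$, all three terms have the sign of $\zeta$. So $\zeta=0$ and $x=0$.

\paragraph{Other deviations:} The utilities below are computed at $v=165$. Every comparison has margin at least $3$, so it holds for all high types. An exchange that never collects more than $11$ earns less than $67$. This covers $\secp_r$ for $r\le11$. With a reserve above $11$, an exchange sells only to high types.
\begin{itemize}
\item \emph{Exchange 1.} With a reserve above $11$ it earns less than $166$. Under $\fp_r$ with $r<9$, bidding $r$ gives more than $468$, while the bids $120$ and $140$ give $450$ and $465$. So it collects at most $9$.
\item \emph{Exchange 2.} Under $\fp_r$ with $r\le11$, bidding $11$ gives $1540$ and bidding $140$ gives $325$, so it collects at most $11$. For $r>11$, bidding $10$ gives $465$. Under $\fp_r$, bids of at least $119$ give at most $460$, so it earns at most $119(1+\sigma)<120$. The same revenue bound holds for $\secp_r$ with $11<r<119$. Under $\secp_r$ with $r>121$, bids that meet its reserve give at most $458$, so it sells nothing.
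\item \emph{Exchange 3.} Under $\fp_r$ with $r\le11$, bidding $11$ gives $924$ and bidding $120$ gives $585$, so it collects at most $11$. With a reserve in $(11,139)$ it earns at most $139(1+\sigma)<140$. With a reserve above $141$, bids that meet it give at most $459$, so it sells nothing.
\end{itemize}
Thus every deviation in the lone-bidder game loses strictly, except possibly exchange 3's deviations to $\secp_r$ with $r\in[139,141]$.

\paragraph{Adding rivals:} Let $F_\epsilon$ have density $\epsilon h(v)+\epsilon^2e^{-v}$, plus a continuous bump on $[0,\epsilon^2]$ carrying the remaining mass. This distribution meets our assumptions and those of~\cite{PST}.

For small $\epsilon$ and reserves near the base point, Lemma~\ref{lem:thr} and \eqref{eq:ode} determine the bids. We have $\beta(v)=v-\int_{r_1}^vG/G(v)$ up to the root $a\approx165$ of
\[
G(a)\bigl[6(a-r_3)+7(a-r_2)\bigr]=3\int_{r_1}^aG .
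\]
The bid $r_2$ has $E(v,r_2)<0$ up to $a$, as it does for the lone bidder. From $\beta(a)=r_3$ onward, \eqref{eq:ode} holds with $\theta=13/6$.

On $[1,\infty)$ we have $G=(1-\epsilon H-\epsilon^2e^{-v})^{n-1}$. Hence $R_j/\epsilon$ is smooth in $(r_1,r_2,r_3,\epsilon)$ near the base point, including at $\epsilon=0$, where it equals $\pi_j$. The implicit function theorem gives reserves $\rr^\epsilon\to(10,120,140)$ that satisfy the three first-order conditions. Each is optimal, within its format, on a neighborhood that does not depend on $\epsilon$.

Suppose there are profitable deviations along a sequence $\epsilon\to0$. Pass to a subsequence on which the deviator, its format and the order of the reserves are fixed, and its reserve converges in $[0,\infty]$. If it is exchange 3 with a limit reserve in $[139,141]$, Proposition~\ref{prop:warm} lets us assume that it uses first price.

With probability $1-O(\epsilon)$, all rivals bid at most $\epsilon^2$. So the bid of a type $v\ge1$ is within $O(\epsilon v)$ of optimal for the lone bidder. The lone bidder's best utilities from the nested sets of exchanges he can buy from are affine in $v$, with distinct slopes. His optimal set in the limit is therefore unique for all but finitely many $v$, and for those $v$ the payments converge to his payments. Payments are at most $v$, and types below $1$ contribute $O(\epsilon^2)$ to revenue. By dominated convergence, the deviator's $R_j/\epsilon$ converges to its lone-bidder revenue from the limit deviation, which is zero if the limit reserve is infinite.

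The limit deviation must therefore be the base strategy itself. This contradicts local optimality, and proves Theorem~\ref{thm:counter}.\qed

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:exist}}\label{sec:proofs}

For the next two lemmas, fix a market equilibrium in a rich class. Tildes denote quantities after a deviation. Let $\lambda_*=\min_j\lambda_j$.

Suppose $\beta(v)$ is full for all $v\ge a$, where $a$ is a threshold, and let $r$ be the largest reserve with threshold $a$. Then
\begin{equation}\label{eq:land}
\beta(a)=r,\qquad U(a)=L(a)G(a)(a-r).
\end{equation}
Indeed, Lemma~\ref{lem:thr} and (C) give $0=E(a,r)\ge L(a)G(a)(\beta(a)-r)$, and the case $a=0$ is trivial.

\begin{lemma}\label{lem:simple}
Let $a$ be a threshold. If $\beta(v)$ is full for all $v\ge a$ and all larger thresholds are simple, then $a$ is simple.
\end{lemma}
\begin{proof}
Suppose the set $C$ of exchanges with threshold $a$ has at least two members. Let $j$ have the smallest reserve in $C$, and let $r$ be the largest reserve in $C$. Write $L^+=L(a)$, $\Delta=\sum_{i\in C}\lambda_i$ and $L^-=L^+-\Delta$.

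By \eqref{eq:land}, $r$ and all larger reserves are full. Since $\beta=A/G$ is continuous and strictly increasing just after $a$, all bids slightly above $r$ are full too. Every deviation below has $j$ switch to a first-price auction. These bids then stay full, and $j$ receives at least $\tilde A$ from each type it serves. Before the deviation, it receives $A=G\beta$.

\step{Step 1: The effect on higher types.}
Suppose that after the deviation, at some $w\ge a$, the active set is the old active set at $a$, and $\tilde U(w)=U(w)+\delta$. We claim that there is a constant $\mu>0$ such that, as $w\to a$ and $\delta\to0$,
\begin{equation}\label{eq:mu}
\int_w^\infty f(\tilde A-A)=-\mu\delta+o(\delta).
\end{equation}
Let $a'$ be the next old threshold, if there is one, with reserve $r'$ and $L'=L(a')$. It is simple. By (C) and the strict inequalities of Lemma~\ref{lem:thr}, for small $\delta$ the same exchange enters next, at the root $\tilde a'$ near $a'$ of
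\[
L'G(v)(v-r')-U(a)-L^+\!\int_a^vG=\delta .
\]
The left side has positive derivative at $a'$, so $\tilde a'$ is a $C^1$ increasing function of $\delta$. After this entry, $\tilde U-U$ equals $L'\int_{a'}^{\tilde a'}g(t)(t-r')\,dt$, which is again $C^1$ and increasing in $\delta$. Repeat this at each later threshold.

By \eqref{eq:avg}, each shift in $U$ and each move of a threshold then contributes to \eqref{eq:mu} a first-order term that is a nonpositive multiple of $\delta$. The first interval alone contributes $\int_a^{a'}f/L^+>0$ to $\mu$, where $a'=\infty$ if there is no later threshold. This proves the claim.

In Steps 2 and 3 assume $L^->0$. Then $U(a)>0$, so $a>r$ by \eqref{eq:land}.

\step{Step 2: Raising the reserve bounds $\mu$.}
Let $j$ switch to $\fp_{r+\eta}$. For $v<a$ and $b\le v$, this can only lower $E(v,b)$, and it leaves $E(v,\beta(v))$ unchanged. So $\beta$ is still a solution on $[0,a)$, and we extend it by Lemma~\ref{lem:bid}.

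For each other $i\in C$, the bid $r_i$ no longer buys from $j$, so
\[
\tilde E(a,r_i)\le-\lambda_jG(a)(a-r)<0 .
\]
The reserves with larger thresholds also have $\tilde E(a,\cdot)<0$. By (A), these inequalities persist on an interval after $a$ that does not depend on $\eta$. Meanwhile $\tilde E(\cdot,r+\eta)$ starts at $-L^+G(a)\eta$ and rises at rate at least $\Delta G(a)$. So all of $C$ enters together at some $w=a+\tau$ with $0<\tau=O(\eta)$.

Here $\delta=-\Delta\int_a^wG$. By \eqref{eq:mu}, $R_j$ rises by at least $G(a)\tau\bigl(\mu\Delta-f(a)r\bigr)+o(\tau)$. In a market equilibrium we must therefore have
\begin{equation}\label{eq:raise}
\mu\Delta\le f(a)r .
\end{equation}

\step{Step 3: Undercutting is profitable.}
Let $v_0=a-\epsilon$ exceed $r$ and all smaller thresholds. Obtain $\hat E$ from $E$ by replacing the contribution of exchange $j$ by $\lambda_jG(v)(v-b)$ for every $b$. Define
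\[
\rho=\max\{b\in[\beta(v_0),v_0]:\hat E(v_0,b)\ge0\}.
\]
We have $\hat E(v_0,\beta(v_0))>0$. For $b\in[r,v_0]$ we have $\hat E(v_0,b)\le E(v_0,b)<0$, by Lemma~\ref{lem:thr} and (B). So (B) shows that the maximum exists, that $\beta(v_0)<\rho<r$, and that $\hat E(v_0,\rho)=0$.

Let $j$ switch to $\fp_\rho$. Then $\beta$ is still a solution on $[0,v_0)$. For bids below $\rho$ this is as in Step~2. For $\rho\le b\le v<v_0$, (A) gives $\tilde E(v,b)\le\hat E(v_0,b)\le0$. Extend this solution. By Lemma~\ref{lem:thr}, the new threshold of $j$ is $v_0$.

Let $w$ be the first type whose new bid is at least $r$. The function $\tilde E(v,r)=L^+G(v)(v-r)-\tilde U(v)$ is $-O(\epsilon)$ at $v_0$, and rises at rate at least $\lambda_*G$ until $w$. Hence $w-v_0=O(\epsilon)$. No larger reserve is reached in so short an interval, so $\tilde E(w,r)=0$. Since $\tilde U\ge U$ on $[v_0,a]$, we have $w\ge a$.

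We compute $\delta=\tilde U(w)-U(w)$ in two ways. From $\tilde E(w,r)=0$ and \eqref{eq:land},
\[
\delta=L^+\!\int_a^wg(t)(t-r)\,dt\ge0 .
\]
From the definition of $U$,
\begin{equation}\label{eq:delta}
\delta=G(a)\Bigl[\int_{v_0}^w(\tilde L-L^-)\,dv-\Delta(w-a)\Bigr]+o(\epsilon).
\end{equation}

On $[v_0,w)$ we have $L^-\le\tilde L\le L^+-\lambda_*$ and $\tilde A=G(a)\phi(\tilde L)+o(1)$, where
\[
\phi(x)=a-\frac{U(a)}{G(a)\,x}.
\]
The function $\phi$ is concave. It has $\phi(L^+)=r$ by \eqref{eq:land}, and $\phi(L^-)>0$ because $U(a)<L^-aG(a)$. Therefore
\[
\phi(\tilde L)\ge\frac{r(\tilde L-L^-)}{\Delta}+\frac{\lambda_*\phi(L^-)}{\Delta}.
\]
By \eqref{eq:mu} and \eqref{eq:delta}, $R_j$ rises by at least
\begin{align*}
&f(a)G(a)\Bigl[\int_{v_0}^w\phi(\tilde L)\,dv-r(w-a)\Bigr]-\mu\delta+o(\epsilon)\\
&\qquad\ge\Bigl(\frac{f(a)r}{\Delta}-\mu\Bigr)\delta+\frac{f(a)G(a)\lambda_*\phi(L^-)}{\Delta}\,\epsilon+o(\epsilon).
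\end{align*}
By \eqref{eq:raise} this is positive for small $\epsilon$, a contradiction.

\step{Step 4: The lowest threshold.}
If $L^-=0$, every member of $C$ has reserve $a=r$.

Suppose $a>0$, and let $j$ switch to $\fp_{a-\epsilon}$. As in Step~3, the rest of $C$ enters at $w=a+O(\epsilon)$, and $\delta=L^+\int_a^wg(t)(t-a)\,dt=O(\epsilon^2)$. Each type $v\in[a-\epsilon,w)$ pays $j$ at least $G(v)(a-\epsilon)$. So $R_j$ rises by at least $f(a)G(a)a\epsilon+o(\epsilon)>0$.

Suppose $a=0$, and let $j$ switch to $\fp_\eta$. Until $j$ enters, and below the next reserve, (C) gives $\tilde E(v,\eta)\ge G(v)(\lambda_jv-\eta)$ for $v\ge\eta$. So $j$ enters at some $w\in[\eta,\eta/\lambda_j]$, with $\delta=-\lambda_j\int_0^wG$. It loses at most $\int_0^wf(v)vG(v)\,dv=o(|\delta|)$ on the types below $w$. By \eqref{eq:mu}, it gains at least $\mu|\delta|+o(|\delta|)$ on the rest.

Both cases contradict market equilibrium.
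\end{proof}

Now define
\[
v^*=\inf\{w\ge\rl:\ \beta(v)\text{ is full for all }v\ge w\},\qquad\inf\emptyset=\infty .
\]
If $v^*$ is finite, then $\beta(v^*)$ is full by right-continuity. Applying Lemma~\ref{lem:simple} from the largest threshold downward shows that every threshold in $[v^*,\infty)$ is simple. By \eqref{eq:land}, the corresponding reserves are full.

\begin{lemma}\label{lem:ramp}
At most one exchange is active at types below $v^*$.
\end{lemma}
\begin{proof}
Suppose not. Choose $u<v^*$ such that the active set $I$ is constant on $[u,v^*)$, with $|I|\ge2$ and total share $L$. On this interval the functions $P_i$, $i\in I$, are nondecreasing and their weighted sum $LA$ is continuous. So each is continuous. Put
\[
T_k(v)=\int_v^{v^*}f(A-P_k),\qquad\text{so that}\quad\sum_{k\in I}\lambda_kT_k=0 .
\]

\step{Step 1: Bound the gain from a steep ramp.}
Fix $k\in I$ and $v_0\in(u,v^*)$, and let $b_0=\beta(v_0^-)$. Let $k$ switch to its ramp with parameters $K>1$ and $b_0$. It then charges the bid at all bids of at least $b_K=Kb_0/(K-1)$.

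Prices only rise, and only above $b_0$. So $\beta$ is still a solution on $[0,v_0)$, and we extend it. The reserves of the inactive exchanges remain full. By (D), the thresholds do not change, and neither do $U$ and $A$.

For $v\ge v^*$ we have $G\tilde\beta\ge A=G\beta$. So for large $K$ these types bid at least $\beta(v^*)>b_K$, and $\tilde P_k\ge A=P_k$.

Let $v_K$ be the first type in $[v_0,v^*)$ that bids at least $b_K$, or $v^*$ if there is none. On $[v_K,v^*)$ we have $\tilde P_k\ge A$. On $[v_0,v_K)$ all bids lie in $[b_0,b_K)$. So for $i\in I\setminus\{k\}$, uniformly on this interval as $K\to\infty$,
\[
\tilde P_i(v)\le Q_i(v)+o(1),\qquad Q_i(v)=P_i(v_0)+b_0\bigl(G(v)-G(v_0)\bigr).
\]
Define $\hat P$ by $\lambda_k\hat P=LA-\sum_{i\in I\setminus\{k\}}\lambda_iQ_i$. Then $\tilde P_k\ge\hat P-o(1)$ on $[v_0,v_K)$. Along a subsequence, $v_K\to v_1\in[v_0,v^*]$, and
\begin{equation}\label{eq:gain}
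\liminf\,(\tilde R_k-R_k)\ge\int_{v_0}^{v_1}f(\hat P-P_k)+T_k(v_1).
\end{equation}
We use two properties of $\hat P$ on $(v_0,v^*)$.
\begin{itemize}
\item[(a)] $\hat P>P_k$. Indeed, prices are at least the second bid, so $P_i(v)\ge P_i(v_0)+\int_{v_0}^v\beta g>Q_i(v)$, and $I\setminus\{k\}$ is nonempty.
\item[(b)] If $P_k(v_0)=A(v_0)$, then $\hat P\ge A$. Indeed, the weighted average of the $Q_i$ then equals $A$ at $v_0$, and has derivative $b_0g\le vg=A'$.
\end{itemize}

\step{Step 2: Choose the exchange and the start of the ramp.}
We show that the right side of \eqref{eq:gain} is positive for some $k$ and $v_0$.

First suppose that some $T_k$ is nonnegative on an interval $(u',v^*)$, with $u'\ge u$. If $T_k(v_0)>0$ for some $v_0$ in this interval, then (a) shows that the right side is positive, whether or not $v_1=v_0$.

If there is no such $v_0$, then $P_k=A$ on $(u',v^*)$. By the definition of $v^*$ and right-continuity, this interval contains a continuity point $v_0$ of $\beta$ with $A(v_0)<G(v_0)b_0$. For $v\in[v_K,v^*)$ we have $\tilde P_k(v)\ge G(v_0)b_0$ and $\tilde P_i(v)\ge P_i(v_0)$ for the other $i\in I$. Hence
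\[
LA(v)\ge LA(v_0)+\lambda_k\bigl(G(v_0)b_0-A(v_0)\bigr).
\]
Since $A$ is continuous, this forces $v_1>v_0$, and (a) applies again.

In the remaining case, every $T_k$ takes negative values arbitrarily close to $v^*$. Their weighted sum is zero, so some $T_k$ also takes positive values arbitrarily close to $v^*$. This $T_k$ has a positive local maximum at some $v_0\in(u,v^*)$, and there $P_k(v_0)=A(v_0)$. By (b), the right side of \eqref{eq:gain} is at least $T_k(v_0)>0$.

In every case a sufficiently steep ramp is profitable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
At most one exchange has a threshold below $v^*$, and all thresholds from $v^*$ on are simple. Equal reserves would give equal thresholds, so part~1 follows. Every type at which two exchanges are active is at least $v^*$, which gives part~2.

All reserves other than the lowest are full. By (D), the thresholds are those of the first-price profile with the same reserves, and hence so are the allocation and $A$. In both profiles each active exchange receives exactly $A(v)$, either because it is the only active one or because the bid is full. This proves part~3. The last sentence of the theorem follows from Lemma~\ref{lem:bid}.
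\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We find a local equilibrium among first-price auctions, and then exclude all other deviations.

\step{Step 1: A local equilibrium.}
Let $\psi(x,z)=\int_x^zf(v)\bigl(vG(v)-\int_x^vG\bigr)dv$. Then
\[
\partial_x\psi=G(x)\bigl(q'(x)-S(z)\bigr),\qquad\partial_z\psi>0\quad(0<x<z<\infty).
\]
Put $r^0_{m+1}=\infty$, and define $r^0_k$ recursively by $q'(r^0_k)=S(r^0_{k+1})$. Since $q'(0)=1$, the assumptions on $q$ give $0<r^0_1<\dots<r^0_m=r^*$. They also show that $r_k^0$ is the unique maximizer of $\psi(\cdot,r^0_{k+1})$ on $[0,r^0_{k+1}]$, with negative second derivative.

We use the following estimate, valid in any profile. If all exchanges active below $a_i$ have index less than $i$, then \eqref{eq:sol} and (C) give $\lambda_iG(v)(v-r_i)\le U(v)\le O(t)\lambda_ivG(v)$ for $r_i\le v<a_i$. Hence
\begin{equation}\label{eq:near}
r_i\le a_i\le(1+O(t))\,r_i .
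\end{equation}
So first-price auctions with reserves near $\rr^0$ have distinct thresholds. These satisfy
\begin{equation}\label{eq:map}
r_i=a_i-\frac{U(a_i)}{\Lambda_iG(a_i)},\qquad U(a_i)=\sum_{l<i}\Lambda_l\int_{a_l}^{a_{l+1}}G,\qquad\Lambda_i=\lambda_1+\dots+\lambda_i .
\end{equation}
For $l<i$, the ratio $\Lambda_l/\Lambda_i$ is smooth in $t$ and vanishes at $t=0$. So \eqref{eq:map} is a $C^2$ change of variables near $\rr^0$, equal to the identity at $t=0$. The payoff $\pi_k(\rr,t)=\int_{a_k}^\infty fA$ is therefore $C^2$, with
\[
\pi_k(\rr,0)=\sum_{i\ge k}\psi(r_i,r_{i+1}).
\]
At $(\rr^0,0)$ the own-reserve derivatives vanish, and their Jacobian is triangular with negative diagonal. Moreover, $\partial\pi_k/\partial r_i=\partial_z\psi(r^0_{i-1},r^0_i)>0$ for $i>k$.

The implicit function theorem gives reserves $\rr^t\to\rr^0$ satisfying all first-order conditions. On a fixed neighborhood of $\rr^0$, and for small $t$, each $\pi_k$ is concave in $r_k$ and increasing in $r_i$ for $i>k$.

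\step{Step 2: No clearing auction does better.}
Suppose that along a sequence $t\to0$, exchange $k$ has a profitable deviation to a clearing auction with reserve $s\to s_0\in[0,\infty]$. Its competitors charge the bid, so $\tilde R_k\le\int_{\tilde a_k}^\infty f\tilde A$.

By \eqref{eq:near}, $\tilde a_i\to r^0_i$ for $i>k$. Also $\tilde a_k\to s_0$ if $s_0<r^0_{k+1}$, and $\tilde a_k\ge s$ in any case. In the limit, $\tilde U(v)/\tilde L(v)$ is the integral of $G$ from the threshold of the largest active exchange to $v$. By dominated convergence,
\[
\limsup\tilde R_k\le\psi\bigl(\min(s_0,r^0_{k+1}),r^0_{k+1}\bigr)+\sum_{i>k}\psi(r^0_i,r^0_{i+1}).
\]
The deviation is profitable, so $s_0=r^0_k$. Then \eqref{eq:near} gives $\tilde a_i\to r^0_i$ for every $i$.

Let $\hat\rr$ be the first-price reserves that \eqref{eq:map} assigns to these thresholds. By Lemma~\ref{lem:thr} and (C), each $\hat r_i$ is at most the actual reserve of exchange $i$. Equality holds for $i\le k$, because those reserves are full. Therefore
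\[
\tilde R_k\le\pi_k(\hat\rr,t)\le\pi_k\bigl((s,\rr^t_{-k}),t\bigr)\le\pi_k(\rr^t,t),
\]
a contradiction.
\end{proof}

\appendix
\section{Appendix: Proof of Lemma \ref{lem:bid}}

\step{Step 1: Bidding equilibria are solutions.}
Let $\beta$ be a bidding equilibrium. For almost every $v$, each interval $(\beta(v)-\eta,\beta(v)]$ has positive bid probability. We consider only such types.

Suppose $\beta(v)\ge\rl$ and $\beta(v)>v$. Bidding $v$ instead raises no price and gives up only wins priced at $v$ or more. With positive probability it gives up a win priced above $v$, so it is strictly better. Hence types below $\rl$ bid below $\rl$. Types $v>\rl$ can obtain positive utility, so they bid in $[\rl,v]$.

There is no atom at a bid $b\ge\rl$. Some type in it would have $v>b$, and would gain by bidding slightly more, since ties are priced at $b$ and prices are continuous.

Incentive compatibility makes the probability of winning nondecreasing in the type. For $v>\rl$, every bid below $\beta(v)$ wins strictly less often than $\beta(v)$. So $\beta$ is strictly increasing on a full-measure subset of $(\rl,\infty)$. Take its right-continuous version, and set $\beta(v)=v$ below $\rl$.

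By the envelope formula, equilibrium utility is $U$, so $E(v,\beta(v))=0$. A bid $b\in[\beta(v),v]$ yields at least $U(v)+E(v,b)$, because its further wins cost at most $v$. Hence $E(v,b)\le0$, and (B) covers $b>v$. By right-continuity, \eqref{eq:sol} holds for every $v$.

\step{Step 2: Solutions are bidding equilibria.}
If a solution were equal to a constant $b\ge\rl$ on an interval, then (A) would make $E(\cdot,b)$ strictly increasing there, contradicting \eqref{eq:sol}. So solutions are strictly increasing, and the bid $\beta(v)$ gives type $v$ utility $U(v)$.

Fix a bid $b$, and let $w=\sup\{t:\beta(t)\le b\}$. If $w$ is finite, then $E(w,b)\le0$ by continuity from the left. The bid gives type $v$ utility
\[
U(w)+E(w,b)+(v-w)\Lambda(b)G(w)\le U(v),
\]
because $LG$ is at most $\Lambda(b)G(w)$ below $w$ and at least $\Lambda(b)G(w)$ above $w$. If $w=\infty$, use this inequality for finite $w>v$ and let $w\to\infty$.

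\step{Step 3: Extension.}
Let $\beta$ be a solution on $[0,v_0)$. Put $b_{-1}=\beta(v_0^-)$, or $b_{-1}=0$ if $v_0=0$. By (A) and (B), $E(v_0,b_{-1})\ge0$. For a mesh $\eta>0$ let $v_i=v_0+i\eta$. Extend $\beta$ to a function $\beta^\eta$ that on $[v_i,v_{i+1})$ takes the value
\[
b_i=\max\{b\in[b_{i-1},v_i]:E^\eta(v_i,b)\ge0\}.
\]
The set is closed by (B). It is nonempty by induction, since (A) gives $E^\eta(v,b_i)\ge0$ on $[v_i,v_{i+1}]$. If $b_{i-1}<\rl$, then $U^\eta(v_i)=0$, so $b_i=v_i$.

By Helly's theorem, along a sequence $\eta\to0$ we have $\beta^\eta\to\beta$ and $\Lambda(\beta^\eta)\to\ell$ pointwise. Here $\beta$ is nondecreasing, $\min(v,\rl)\le\beta(v)\le v$, and $\ell\le\Lambda(\beta)$. By dominated convergence, $E^\eta$ converges locally uniformly to the function $E^\infty$ obtained from $E$ by using $\ell$ in place of $L$.

Fix $v\ge v_0$. Maximality of the $b_i$ gives $E^\infty(v,b)\le0$ for $\beta(v)<b<v$. The inequality $E^\eta(v,\beta^\eta(v))\ge0$ and (B) give
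\[
E^\infty(v,\beta(v))\ge G(v)\bigl(v-\beta(v)\bigr)\bigl(\Lambda(\beta(v))-\ell(v)\bigr)\ge0 .
\]
If $\beta(v)<v$, right-continuity in $b$ forces $E^\infty(v,\beta(v))=0$ and $\ell(v)=\Lambda(\beta(v))$. If $\beta(v)=v$, the latter equality holds unless $v$ is a reserve. So $E^\infty=E$, and \eqref{eq:sol} holds wherever $\beta(v)<v$.

It remains to show that the continuous function $e(v)=E(v,v)$ is never positive. Where it is positive, $\beta(v)=v$. If $[w,v]$ lies in that set and contains no reserve, then (B) and (A) give
\[
e(v)-e(w)\le E(v,v)-E(w,v)=\int_w^vg(t)\sum_{j:r_j\le v}\lambda_j\bigl(t-p_j(v\mid t)\bigr)dt\le0,
\]
since $p_j(v\mid t)\ge\beta(t)=t$. So $e$ is nonincreasing on each component of $\{e>0\}$. As $e(0)=0$, this set is empty.

Finally, by (A) and (B), passing to the right-continuous version of $\beta$ preserves \eqref{eq:sol}.

\step{Step 4: Uniqueness.}
Let the auctions be submodular, let $\beta_1,\beta_2$ be solutions, and put $\bar\beta=\max(\beta_1,\beta_2)$. Mark quantities computed from these functions by an index $i$ or a bar. Then $E_i(v,b)-\bar E(v,b)=\int_0^v\kappa_i(b,t)\,dt$, where
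\[
\kappa_i(b,t)=\bigl(\bar L(t)-L_i(t)\bigr)G(t)+g(t)\sum_{j:r_j\le b}\lambda_j\bigl(\bar p_j(b\mid t)-p^i_j(b\mid t)\bigr)\ge0 .
\]
By submodularity, $\kappa_i(b,t)$ is nonincreasing in $b\ge\bar\beta(t)$; exchanges with $r_j>\bar\beta(t)$ contribute nothing. The function $k_i(t)=\kappa_i(\bar\beta(t),t)$ is locally bounded. It vanishes where $\beta_i(t)=\bar\beta(t)$, since both prices then equal the bid.

Let $\xi_i(v)=\int_0^v\kappa_i(\bar\beta(v),t)\,dt$ and $\xi(v)=-\bar E(v,\bar\beta(v))$. By \eqref{eq:sol}, $0\le\xi_i\le\xi$, with $\xi_i(v)=\xi(v)$ if $\beta_i(v)=\bar\beta(v)$. For such an $i$ and any $w<v$,
\[
\xi(v)-\xi(w)\le\xi_i(v)-\xi_i(w)\le\int_w^vk_i,\qquad k_i(v)=0 .
\]
So $\xi$ is locally the sum of a Lipschitz function and a nonincreasing one. By Lebesgue differentiation, $\xi'\le0$ almost everywhere. Hence $\xi$ is nonincreasing, and $\xi=\xi_1=\xi_2=0$.

Now fix $v>\rl$ and an exchange $j$ with $r_j=\rl$. From $\xi_i\equiv0$ we get $L_i=\bar L$, and also the first equality below for almost every $t<v$. The second equality follows from $E_i(v,\bar\beta(v))=0=E_i(v,\beta_i(v))$ and monotonicity of prices:
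\[
\bar\beta(t)\le\bar p_j(\bar\beta(v)\mid t)=p^i_j(\bar\beta(v)\mid t)=p^i_j(\beta_i(v)\mid t)\le\beta_i(v).
\]
By right-continuity, $\bar\beta=\beta_i$ for $i=1,2$.

\step{Step 5: Ramps preserve submodularity.}
Let $d=b-p$. The ramp has discount $\tilde d=(d-K(b-b_0)^+)^+$. For $\y\le\y'$,
\[
\tilde d(b,\y)-\tilde d(b,\y')=\min\bigl\{d(b,\y)-d(b,\y'),\ \tilde d(b,\y)\bigr\}.
\]
For $b\le b_0$ this is the first term, which is nonincreasing in $b$. For $b\ge b_0$ both terms are nonincreasing, since $K\ge1$. So the ramp is submodular. Every $\fp_r$ is submodular too, so the class is rich.\qed

\end{document}
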